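\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\def\h{\mathcal H}
\def\M{\mathcal M}
\def\B{\mathbb B}
\def\D{\mathbb D}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\da{\mathfrak a}
\def\la{\langle}
\def\ra{\rangle}
\def\Om{\Omega}
\def\Hol{\mathcal O(\overline\Omega)}
\DeclareMathOperator{\mlt}{Mult}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Complete Pick spaces of finite area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete Pick space $\h$ of holomorphic functions on a Riemann surface $X$ is a restriction of the Drury--Arveson space to a curve in a ball. We prove that if the curve is proper, is traversed once, and has finite area, then $\psi H^2(X)\subseteq\h\subseteq H^2(X)$ for a nonzero multiplier $\psi$. Nothing is assumed about boundary regularity, genus, singularities or the dimension of the ball. Thus all bounded holomorphic functions on such a curve extend to Drury--Arveson multipliers after multiplication by one fixed factor. We deduce that $X$ is of Parreau--Widom type, that the quotients of multipliers are exactly the functions of bounded characteristic, and that this field is a complete invariant of the conformal type of $X$. The growth hypothesis is sharp: any unbounded growth of the area allows a space on the disk that is weakly isomorphic to $H^2_\infty$.
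\end{abstract}

\section{Introduction}

A Hilbert function space $\h$ on a set $X$, with kernel $k$, is a {\em complete Pick space} if Pick's theorem holds in it for matrix data. That is, positivity of the block matrix $[k(x_i,x_j)(I-W_iW_j^*)]$ guarantees a contractive multiplier taking the value $W_i$ at each $x_i$. Our spaces will be separable, and {\em normalized} at some point $p$, meaning that $k(\cdot,p)=1$.

The model example is the Drury--Arveson space $H^2_d$, $1\le d\le\infty$. It lives on the unit ball $\B_d$ of $\C^d$ or $\ell^2$ and has kernel $\da(z,w)=(1-\la z,w\ra)^{-1}$. We write $\M_d=\mlt(H^2_d)$.

\begin{theorem}[Agler--McCarthy \cite{AM}]\label{thm:AM}
A kernel $k$ normalized at $p$ is a complete Pick kernel if and only if $k(x,y)=\da(b(x),b(y))$ for some $b:X\to\B_d$ with $b(p)=0$. In that case $F\mapsto F\circ b$ maps the closed unit balls of $H^2_d$ and $\M_d$ onto those of $\h$ and $\mlt(\h)$.
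\end{theorem}

Suppose that $X$ is a Riemann surface and $b$ is holomorphic. One would like to know whether the function theory of $\h$ is that of $X$. For very regular curves it is.

\begin{theorem}[\cite{APV,ARS,KMS}]\label{thm:KMS}
Let $X$ be a finite bordered Riemann surface, and let $b:X\to\B_d$ be a proper holomorphic map onto a common zero set of multipliers. Suppose that $b$ is an injective immersion off a finite set, is $C^2$ up to $\partial X$, and is injective and transversal to the sphere on $\partial X$. Then $\h$ and $\mlt(\h)$ consist of the functions in $H^2(X)$ and $H^\infty(X)$, respectively, that descend to holomorphic functions on $b(X)$.
\end{theorem}

This is due to Alpay, Putinar and Vinnikov for the disk, to Arcozzi, Rochberg and Sawyer for planar domains, and to Kerr, McCarthy and Shalit in general. The proofs compare $k$ with the Szeg\H{o} kernel modulo compact operators. A single self-crossing on the sphere already destroys the conclusion \cite{DHS,Mir}.

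McCarthy and Shalit \cite{MS} found the opposite behavior. They call two spaces {\em weakly isomorphic} if there is a unitary between them which, together with its inverse, preserves every product that lies in the space. They showed that the curve $b(s)=(c_12^{-s},c_23^{-s},c_35^{-s},\dots)$, where $c_j>0$ and $\sum c_j^2=1$, gives a space of Dirichlet series on the right half-plane that is weakly isomorphic to $H^2_\infty$. (See \cite{ADS} for later work on such spaces.) With only two primes one gets $H^2_2$, although $b$ is then injective, analytic across the imaginary axis, and transversal to the sphere there.

We shall show that what separates the two behaviors is area. If $b$ is proper, generically injective and of finite area, then
\[
\psi H^2(X)\subseteq\h\subseteq H^2(X),\qquad \psi H^\infty(X)\subseteq\mlt(\h)
\]
for some $\psi\ne0$. This is Theorem~\ref{thm:main}, which includes a lower bound for $\psi$ that involves neither the genus nor $d$. The factor $\psi$ cannot be omitted, by the examples in \cite{DHS}. In Section~\ref{sec:field} we classify these multiplier algebras up to isomorphism of their fields of fractions. In Section~\ref{sec:sharp} we show that the McCarthy--Shalit phenomenon appears as soon as the area is allowed to diverge.

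Curves of finite area can be wild; their boundaries can be dense in the sphere \cite{For}. The resulting extension theorem (Corollary~\ref{cor:ext}) appears to be new even with $H^\infty(\B_2)$ in place of $\M_2$. Henkin's theorem \cite{Hen}, and its versions for singular varieties such as \cite{AlM}, concern varieties that continue across the boundary. Finite area is also the hypothesis in Berndtsson's theorem \cite{Ber} on the zeros of bounded functions in $\B_2$.

The proof builds $\psi$ by Cramer's rule for a Fredholm determinant. The cofactors are controlled by the following theorem.

\begin{theorem}[Hartz \cite{Har}]\label{thm:CR}
If a column of multipliers of a complete Pick space is contractive, then so is the row with the same entries.
\end{theorem}

\section{What is the area of a complete Pick space?}

From now on $X$ is a connected noncompact Riemann surface, and $\h$ is a normalized complete Pick space of holomorphic functions on $X$. We may assume that the values of $b$ span a dense subspace. Then $b$ is holomorphic, because it is bounded and each $\la b,b(y)\ra$ is holomorphic.

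Derivatives and the area element $dm$ are taken in a local coordinate. The form $|b'|^2dm$ does not depend on the coordinate. It is determined by the kernel, since
\[
|b(x)|^2=1-\frac1{k(x,x)},\qquad |b'|^2=\tfrac14\Delta|b|^2 .
\]

\begin{definition}
The space $\h$ has {\em finite area} if $\{|b|\le r\}$ is compact for every $r<1$ and
\[
\alpha=\alpha(b,X):=\frac1\pi\int_X|b'|^2\,dm<\infty .
\]
A point $p$ is {\em simple} if $b'(p)\ne0$ and $b(x)\ne b(p)$ for all $x\neq p$.
\end{definition}

Normalizing the kernel at another point composes $b$ with an automorphism of the ball, which is bi-Lipschitz. So these notions do not depend on the normalization. Neither do the sets $\h$ and $\mlt(\h)$, because kernel functions are invertible multipliers.

Suppose that $\h$ has finite area and is normalized at a simple point $p$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(b,X):=\lim_{t\downarrow0}\left(\log t+\frac1\pi\int_X\frac{|b'|^2}{t+|b|^2}\,dm\right).
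\end{equation}
This limit exists and is finite. Indeed, $|b|$ is bounded below away from $p$. In a coordinate $\zeta$ centered at $p$ with $|b'(p)|=1$, the integrand is $(t+|\zeta|^2)^{-1}+O(|\zeta|^{-1})$, uniformly in $t$.

The Hardy space $H^2(X)$ consists of the holomorphic functions $h$ with
\[
\|h\|^2=\sup_\Om\int_{\partial\Om}|h|^2\,d\omega_\Om<\infty .
\]
Here $\Om$ runs over the smooth relatively compact domains containing $p$, and $\omega_\Om$ is harmonic measure at $p$.

On the disk, finite area is a growth condition on the kernel.

\begin{prop}\label{prop:disk}
A space on $\D$ has finite area if and only if
\begin{equation}\label{eq:growth}
\int_0^{2\pi}\frac{1}{k(re^{i\theta},re^{i\theta})}\,\frac{d\theta}{2\pi}=O(1-r).
\end{equation}
\end{prop}

\begin{proof}
Write $b(z)=\sum\beta_nz^n$. The integral equals $1-\sum|\beta_n|^2r^{2n}$. So \eqref{eq:growth} says that $\sum|\beta_n|^2=1$ and $\alpha=\sum n|\beta_n|^2<\infty$. Both hold for a space of finite area.

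Conversely, assume both. Then $|b|=1$ almost everywhere on the circle. Let $\phi_x$ be an automorphism of $\D$ with $\phi_x(0)=x$, and put $N_x(b)=\|b\circ\phi_x-b(x)\|_{H^2}$. We have $1-|b(x)|^2=N_x(b)^2$. By conformal invariance, the seminorm $N_x$ is dominated by $\alpha(\cdot,\D)^{1/2}$. On each polynomial it tends to $0$ as $|x|\to1$. Approximating $b$ by its Taylor polynomials, we get $|b(x)|\to1$.
\end{proof}

\section{A trace formula for two functions}

Fix a domain $\Om\Subset X$ with real analytic boundary, and a measure $\mu$ on $\partial\Om$ with a smooth, strictly positive density. Let $H=H^2(\mu)$ be the closure in $L^2(\mu)$ of $\Hol$, the functions holomorphic near $\overline\Om$. It is a Hilbert function space on $\Om$, and we denote its kernel functions by $K_x$. Let $P$ be the orthogonal projection onto $H$, and let $T_\phi=PM_\phi|_H$.

The next lemma is the Helton--Howe formula \cite{HH} in this setting. We include the short proof.

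\begin{lemma}\label{lem:HH}
For smooth $\phi,\gamma$ on $\partial\Om$, the operator $T_\phi T_\gamma-T_{\phi\gamma}$ is of trace class, and
\[
\tr[T_\phi,T_\gamma]=\frac1{2\pi i}\int_{\partial\Om}\phi\,d\gamma .
\]
\end{lemma}

\begin{proof}
An open Riemann surface has a Cauchy kernel \cite{BS}, which near the diagonal is $dy/(y-x)$ plus a holomorphic term. The boundary values of the Cauchy integral define a bounded idempotent $E$ on $L^2(\mu)$ with range $H$. The commutator $[E,M_\gamma]$ has a smooth kernel, equal to $d\gamma/2\pi i$ on the diagonal. So it is of trace class, and
\[
\tr\big(M_\phi[E,M_\gamma]\big)=\frac1{2\pi i}\int_{\partial\Om}\phi\,d\gamma .
\]
The first assertion follows from $(I-P)M_\gamma P=(I-P)[M_\gamma,E]P$.

Write $M_\phi=[\phi_{ij}]$ and $M_\gamma=[\gamma_{ij}]$ with respect to the direct sum of $H$ and $\ker E$. The off-diagonal blocks are of trace class, and so is $T_\phi-\phi_{11}=P[M_\phi,E]|_H$. A trace class perturbation of either entry does not change the trace of a commutator. Since $M_\phi$ and $M_\gamma$ commute,
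\[
\tr[T_\phi,T_\gamma]=\tr[\phi_{11},\gamma_{11}]
=\tr(\gamma_{12}\phi_{21}-\phi_{12}\gamma_{21})=\tr\big(M_\phi[E,M_\gamma]\big).\qedhere
\]
\end{proof}

For $f,g\in\Hol$ put
\[
R_{f,g}=T_f^*T_f+T_g^*T_g,\qquad L_{f,g}=T_fT_f^*+T_gT_g^*.
\]
The difference $R_{f,g}-L_{f,g}$ is positive and of trace class.

\begin{prop}\label{prop:two}
If $f$ and $g$ have no common zero in $\overline\Om$, then $L_{f,g}$ is invertible and
\begin{equation}\label{eq:two}
\tr(\log R_{f,g}-\log L_{f,g})=\frac1\pi\int_\Om\frac{|f'|^2+|g'|^2}{|f|^2+|g|^2}\,dm .
\end{equation}
\end{prop}

The point is that the right side involves neither $\mu$ nor the topology of $\Om$. For constant $g$, \eqref{eq:two} is an instance of the Carey--Pincus trace formula \cite{CP1}. Related determinants of pairs of Toeplitz operators on the disk are studied in \cite{CP2,Wun}. The operator matrix used below is Vasilescu's \cite{Vas}.

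\begin{proof}
Write $A=T_f$, $B=T_g$, $R=R_{f,g}$, $L=L_{f,g}$ and $q=|f|^2+|g|^2$. Then $R=T_q$ is invertible. Choose $u,v\in\Hol$ with $fu+gv=1$. This shows that the row $[A\ \ B]$ is onto, so $L$ is invertible.

The operator
\[
V=\begin{bmatrix}A&B\\-B^*&A^*\end{bmatrix}
\]
satisfies $VV^*=L\oplus R$, so it is onto. If $V(h_1,h_2)=0$, the first row gives $(h_1,h_2)=(-gh,fh)$ with $h=uh_2-vh_1$, and the second row then gives $Rh=0$. So $V$ is invertible, and $V^*(L^{-1}\oplus R^{-1})V=I$. With $Y=A^*L^{-1}$ and $Y_0=R^{-1}A^*$, the first row of this identity reads
\begin{equation}\label{eq:Y}
YA+BR^{-1}B^*=I,\qquad YB=BY_0 .
\end{equation}

Let $N=R-L$. From $\log R-\log L=\int_0^\infty(L+t)^{-1}N(R+t)^{-1}dt$ one sees that the left side of \eqref{eq:two} is
\[
\Phi=\log\det(I+L^{-1}N).
\]
Adding constants to $f$ and $g$ does not change $N$, and both sides of \eqref{eq:two} depend continuously on these constants. So we may assume that $g$ has no zeros on $\partial\Om$, and only simple zeros $x_1,\dots,x_n$ in $\Om$.

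Now replace $f$ by $f-\lambda$, where $\lambda$ ranges over the connected set $\C\setminus\{f(x_1),\dots,f(x_n)\}$. Both sides of \eqref{eq:two} become smooth real functions of $\lambda$ that tend to $0$ at infinity. It is enough to show that they have the same derivative $\partial/\partial\lambda$. We continue to write $f$ for $f-\lambda$. Since $\partial L/\partial\lambda=-A^*$,
\begin{equation}\label{eq:dPhi}
\frac{\partial\Phi}{\partial\lambda}=\tr(R^{-1}A^*L^{-1}N)=\tr\big(A^*(L^{-1}-R^{-1})\big)
=\tr(Y-Y_0)+\tr[R^{-1},A^*].
\end{equation}

Let $B_0=(B^*B)^{-1}B^*$. Then $B_0B=I$ and $BB_0=I-Q$, where $Q$ is the projection onto the span of the $K_{x_j}$. By \eqref{eq:Y}, $Y=YQ+BY_0B_0$. Hence
\[
Y-Y_0=YQ+[B,Y_0B_0],\qquad QY=QYQ .
\]
Compressing the first identity in \eqref{eq:Y} by $Q$ now gives $(QYQ)(QAQ)=Q$. The eigenvalues of $QAQ$ on the range of $Q$ are the $f(x_j)$, so $\tr(YQ)=\sum_j1/f(x_j)$.

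Modulo the trace class, $R^{-1}$ equals $T_{1/q}$ and $Y_0B_0$ equals $T_{\bar f/(qg)}$. Lemma~\ref{lem:HH} turns \eqref{eq:dPhi} into
\[
\frac{\partial\Phi}{\partial\lambda}=\sum_j\frac1{f(x_j)}+\frac1{2\pi i}\int_{\partial\Om}\left(\frac{d\bar f}q-\frac{\bar f}q\,\frac{dg}g\right).
\]
Apply Stokes' theorem. The residues at the $x_j$ cancel the sum. Since $\bar\partial(\bar f/q)=g(\bar g\,d\bar f-\bar f\,d\bar g)/q^2$, what remains is
\begin{align*}
\frac{\partial\Phi}{\partial\lambda}
&=-\frac1{2\pi i}\int_\Om\frac{(\bar f\,df+\bar g\,dg)\wedge d\bar f+(\bar g\,d\bar f-\bar f\,d\bar g)\wedge dg}{q^2}\\
&=\frac1\pi\int_\Om\frac{\bar f\,(|f'|^2+|g'|^2)}{q^2}\,dm .
\end{align*}
As $\partial q/\partial\lambda=-\bar f$, this is the derivative of the right side of \eqref{eq:two}.
\end{proof}

\section{The universal denominator}

\begin{theorem}\label{thm:main}
Let $\h$ be a complete Pick space of finite area on $X$, normalized at a simple point $p$. Then there is a holomorphic function $\psi$ on $X$ with
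\[
\psi(p)\ge e^{-\Lambda-3\alpha}
\]
such that $\psi H^2(X)\subseteq\h\subseteq H^2(X)$. Moreover
\[
\|\psi h\|_\h\le\|h\|_{H^2(X)},\qquad \|F\|_{H^2(X)}\le\|F\|_\h,\qquad \|\psi f\|_{\mlt(\h)}\le\sup_X|f|
\]
for all $h\in H^2(X)$, $F\in\h$ and $f\in H^\infty(X)$.
\end{theorem}

The proof rests on two lemmas about the space $H=H^2(\mu)$ of the previous section. In both, $b=(b_1,b_2,\dots)$ is an $\ell^2$-valued map, holomorphic near $\overline\Om$, with $|b|=1$ on $\partial\Om$. By subharmonicity, $\sum_i\sup|b_i|^2<\infty$ on a neighborhood of $\overline\Om$. Put
\[
T_i=T_{b_i},\qquad L=\sum_iT_iT_i^*,\qquad D=I-L .
\]
Since $\sum T_i^*T_i=I$, we have $D=\sum[T_i^*,T_i]\ge0$. Lemma~\ref{lem:HH} and Stokes' theorem give
\begin{equation}\label{eq:trD}
\tr D=\alpha(b,\Om).
\end{equation}
This alone does not keep $\det L$ away from zero. For that we reduce to Proposition~\ref{prop:two} by a random projection.

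\begin{lemma}\label{lem:det}
If $b$ has no zeros in $\Om$, then
\[
-\log\det L\le\frac1\pi\int_\Om\frac{|b'|^2}{|b|^2}\,dm+3\alpha(b,\Om).
\]
\end{lemma}

\begin{proof}
Let $f=\sum\xi_ib_i$ and $g=\sum\eta_ib_i$, where the $\xi_i,\eta_i$ are independent standard complex Gaussians. Almost surely these series converge uniformly near $\overline\Om$, the function $g$ has finitely many zeros in $\overline\Om$, and $f$ vanishes at none of them. Put $q=|f|^2+|g|^2$ and
\[
W=\log R_{f,g}-\log L_{f,g}.
\]
Then $W\ge0$, because the logarithm is operator monotone.

We first compute $\E\tr W$. At each point, $q/|b|^2$ has density $te^{-t}$ on $(0,\infty)$. Therefore $\E(1/q)=|b|^{-2}$ and $\E\log(q/|b|^2)=\Gamma'(2)>0$. Write $b'=cb+b^\perp$ with $b^\perp\perp b$. Then $(f',g')-c(f,g)$ is a centered vector, independent of $(f,g)$, with mean square $2|b^\perp|^2$. So
\[
\E\,\frac{|f'|^2+|g'|^2}{q}=|c|^2+\frac{2|b^\perp|^2}{|b|^2}=\frac{|b'|^2}{|b|^2}+\tfrac14\Delta\log|b|^2 .
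\]
The functions $\log|b|^2$ and $|b|^2$ have the same normal derivative on $\partial\Om$, so their Laplacians have the same integral. By Proposition~\ref{prop:two},
\begin{equation}\label{eq:EW}
\E\tr W=\frac1\pi\int_\Om\frac{|b'|^2}{|b|^2}\,dm+\alpha(b,\Om).
\end{equation}

Next let $(v_j)$ be an orthonormal basis of eigenvectors of $L$, with eigenvalues $\lambda_j\le1$. We have $\E\la L_{f,g}v_j,v_j\ra=2\lambda_j$, and in particular $\lambda_j>0$. Operator concavity of the logarithm gives $\log T_q\ge T_{\log q}$. Together with Jensen's inequality for the spectral measure of $L_{f,g}$, this yields
\[
\la Wv_j,v_j\ra\ge\int_{\partial\Om}|v_j|^2\log q\,d\mu-\log\la L_{f,g}v_j,v_j\ra .
\]
Take expectations, using $|b|=1$ on $\partial\Om$ and Jensen's inequality again. Since also $W\geq 0$, we get
\[
\E\la Wv_j,v_j\ra\ge\log^+\frac1{2\lambda_j}.
\]
Finally, $\log(1/\lambda)\le\log^+(1/(2\lambda))+2(1-\lambda)$ for $0<\lambda\le1$. Summing over $j$ gives $-\log\det L\le\E\tr W+2\tr D$. Now use \eqref{eq:trD} and \eqref{eq:EW}.
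\end{proof}

In the second lemma, $G$ is the Poisson kernel of the row contraction $(T_i)$, and $C$ is a variant of its characteristic function \cite{Pop,BES}. The use of determinants goes back to the scalar multiples of weak contractions \cite[Chapter VIII]{NF}. We write $\h_b$ for the space on $\Om$ with kernel $\da(b(x),b(y))$.

\begin{lemma}\label{lem:cramer}
Suppose that $b$ vanishes in $\Om$ exactly at $p$, and that $b'(p)\ne0$. Let $e=K_p/\|K_p\|$. Then multiplication by $e$ is a contraction from $\h_b$ to $H$. There is also a holomorphic function $\sigma$ on $\Om$ such that multiplication by $\sigma$ is a contraction from $H$ to $\h_b$, and
\[
\sigma(p)\|K_p\|\ge e^{-\Lambda(b,\Om)-3\alpha(b,\Om)} .
\]
\end{lemma}

\begin{proof}
For $z\in\B_\infty$ put $Z(z)=\sum z_iT_i^*$, so that $\|Z(z)\|\le|z|$. Define
\[
G(z)=D^{1/2}(I-Z(z))^{-1},\qquad C(z)=I-G(z)D^{1/2}.
\]
Then $I-C(z)$ is of trace class, and $C(0)=L$. Since $T_i^*e=0$ for all $i$, we have $De=e$, $G(z)e=e$ and $C(z)e=0$. Using $D^{1/2}=G(z)(I-Z(z))$, we compute
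\begin{align*}
I-C(z)C(w)^*&=G(z)\big[I+L-Z(z)-Z(w)^*\big]G(w)^*\\
&=G(z)\Big[(1-\la z,w\ra)I+\sum_i(T_i-z_i)(T_i-w_i)^*\Big]G(w)^* .
\end{align*}
After multiplying by $\da(z,w)$, we obtain the kernel inequalities
\[
0\preceq G(z)G(w)^*\preceq\da(z,w)\big(I-C(z)C(w)^*\big)\preceq\da(z,w)I .
\]
So $C$ is a contractive multiplier of $H^2_\infty\otimes H$, and $\Pi h=G(\cdot)h$ defines a contraction $\Pi:H\to H^2_\infty\otimes H$. Moreover
\[
\Pi^*(\da_w\otimes e)=G(w)^*e=(\da_w\circ b)e .
\]
Hence $\Pi^*(F\otimes e)=(F\circ b)e$ for all $F\in H^2_\infty$, which proves the first assertion.

For $v\in H$, let $v\otimes e$ be the operator $\la\cdot,e\ra v$, and define
\[
\Gamma(z)v=\det\big(C(z)+v\otimes e\big).
\]
We claim that $\Gamma$ is a contractive multiplier from $H^2_\infty\otimes H$ to $H^2_\infty$. Take an orthonormal basis $e_1=e,e_2,\dots$ of $H$. Let $P_n$ project onto the span of the first $n$ vectors, and regard $C_n=P_nCP_n$ as an $n\times n$ matrix. Its first column is zero. By continuity of the determinant in the trace norm,
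\[
\Gamma(z)v=\lim_n\Gamma_n(z)v,\qquad \Gamma_n(z)v=\det\big[P_nv,\ C_n(z)e_2,\ \dots,\ C_n(z)e_n\big].
\]
In particular $\Gamma(z)$ is linear. Tensor products of contractive multipliers are contractive. Applying $C_n^{\otimes(n-1)}$ to the antisymmetric unit vector $e_2\wedge\dots\wedge e_n$, we see that $C_n(z)e_2\wedge\dots\wedge C_n(z)e_n$ is a contractive column. Its entries are, up to signs, the entries of the row $\Gamma_n$. By Theorem~\ref{thm:CR}, $\Gamma_n$ is contractive, and the claim follows in the limit.

Now let $x\in\Om$, $z=b(x)$ and $\ell_x=D^{1/2}K_x$. From $T_i^*K_x=\bar z_iK_x$ we get $DK_x=(I-Z(z))^*K_x$. Therefore
\[
G(z)^*\ell_x=K_x,\qquad C(z)^*\ell_x=0 ,
\]
and in particular $\ell_x\ne0$. If $v\perp\ell_x$, the range of $C(z)+v\otimes e$ is orthogonal to $\ell_x$, so $\Gamma(z)v=0$. Thus there is a scalar $\sigma(x)$ with
\[
\Gamma(b(x))=\sigma(x)\la\cdot,\ell_x\ra .
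\]
Given $h\in H$, let $F=\Gamma\,\Pi h$. Then $F\in H^2_\infty$, $\|F\|\le\|h\|$, and
\[
F(b(x))=\sigma(x)\la G(b(x))h,\ell_x\ra=\sigma(x)h(x).
\]
So $\sigma$ multiplies $H$ contractively into $\h_b$. Taking $h=1$ shows that $\sigma$ is holomorphic. Taking $h=e$ and $x=p$ gives
\[
\sigma(p)\|K_p\|=\Gamma(0)e=\det(L+e\otimes e).
\]

To estimate this, apply Lemma~\ref{lem:det} to the zero-free map $(\sqrt t,b)/\sqrt{1+t}$, for which $L$ is replaced by $L_t=I-D/(1+t)$. We get
\[
-\log\det L_t\le\frac1\pi\int_\Om\frac{|b'|^2}{t+|b|^2}\,dm+3\alpha(b,\Om).
\]
Since $L_te=\frac t{1+t}e$, we have $t^{-1}\det L_t\to\det(L+e\otimes e)$ as $t\downarrow0$. The bound follows from \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\uparrow1$ through regular values of $|b|$. Let $\Om_r$ be the component of $\{|b|<r\}$ that contains $p$. These domains are relatively compact, have real analytic boundaries, and exhaust $X$. Moreover
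\begin{equation}\label{eq:exh}
\alpha(b/r,\Om_r)\le\alpha/r^2,\qquad\Lambda(b/r,\Om_r)\le\Lambda-\log r^2 .
\end{equation}
Let $k_r$ be the kernel of $\h_{b/r}$. Then $k\preceq k_r$ on $\Om_r$, and $k_r\to k$ pointwise.

Apply Lemma~\ref{lem:cramer} to $b/r$, taking for $\mu$ the harmonic measure $\omega_r$ of $\Om_r$ at $p$. Then $K_p=e=1$. The first assertion of the lemma, together with $k\preceq k_r$, shows that $\int|F|^2d\omega_r\le\|F\|_\h^2$ for $F\in\h$. So $\h\subseteq H^2(X)$ contractively.

The two assertions of the lemma together show that its function $\sigma=\sigma_r$ is a contractive multiplier of $\h_{b/r}$. Hence $|\sigma_r|\le1$, and a subsequence converges locally uniformly to a function $\psi$. By \eqref{eq:exh}, $\psi(p)\ge e^{-\Lambda-3\alpha}$. If $h$ is in the unit ball of $H^2(X)$, then
\[
\sigma_r(x)h(x)\,\overline{\sigma_r(y)h(y)}\preceq k_r(x,y)\quad\text{on }\Om_r .
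\]
In the limit this says that $\psi h$ is in the unit ball of $\h$.

Finally, for $f\in H^\infty(X)$ and $F\in\h$,
\[
\|\psi fF\|_\h\le\|fF\|_{H^2(X)}\le\sup|f|\cdot\|F\|_\h .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:ext}
Let $V$ be an irreducible closed analytic curve of finite area in $\B_d$, $d<\infty$, and let $w$ be a regular point of $V$. There is $\Psi\in\M_d$ with $\Psi(w)\ne0$ and the following property. For every bounded holomorphic function $f$ on $V_{\rm reg}$, the function $\Psi f$ extends to an element of $\M_d$ of norm at most $\sup|f|$.
\end{cor}

\begin{proof}
Automorphisms of the ball act isometrically on $\M_d$, so we may take $w=0$. Apply Theorem~\ref{thm:main} to the normalization $b:X\to V$. The function $f\circ b$ extends across the preimages of the singular points. By Theorem~\ref{thm:AM}, $\psi$ and $\psi\cdot(f\circ b)$ lift to $\M_d$ without increase of norm.
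\end{proof}

\begin{cor}\label{cor:disk}
Let $\h$ be a normalized complete Pick space of holomorphic functions on $\D$ that separates points and satisfies \eqref{eq:growth}. Then $\psi H^2\subseteq\h\subseteq H^2$ for some nonzero $\psi\in\mlt(\h)$. In particular, a set is a set of uniqueness for $\h$ if and only if it fails the Blaschke condition.
\end{cor}

\begin{proof}
The map $b$ is injective, so every point where $b'\ne0$ is simple. Apply Proposition~\ref{prop:disk} and Theorem~\ref{thm:main}.
\end{proof}

For a kernel $\sum u_n(z\bar w)^n$, the corollary says that an aperiodic, positive recurrent renewal sequence $(u_n)$ is eventually bounded below. This is part of the Erd\H{o}s--Feller--Pollard theorem \cite{EFP}.

\section{When do two multiplier algebras have the same fractions?}\label{sec:field}

So far we have used only harmonic measure. Varying $\mu$ gives information about $X$ itself. A multivalued holomorphic function with single-valued modulus has a {\em character} $\pi_1(X)\to\mathbb T$. The surface is of {\em Parreau--Widom type} if every character belongs to some nonzero bounded function \cite{Wid}. A meromorphic function $f$ has {\em bounded characteristic} if $\log^+|f|$ has a superharmonic majorant.

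\begin{theorem}\label{thm:widom}
Under the hypotheses of Theorem~\ref{thm:main}, every character of $\pi_1(X)$ belongs to a function $s$ with $|s|\le1$ and $|s(p)|\ge e^{-\Lambda-3\alpha}$. Thus $X$ is of Parreau--Widom type. A meromorphic function on $X$ is a quotient of two multipliers of $\h$ if and only if it has bounded characteristic.
\end{theorem}

\begin{proof}
Fix a character $\chi$. Holomorphic line bundles on $X$ are trivial, so there is a zero-free function $\varphi$ with character $\bar\chi$ and $|\varphi(p)|=1$. Apply Lemma~\ref{lem:cramer} to $b/r$ on $\Om_r$, with $\mu=|\varphi|^2\omega_r$. By subharmonicity $\|K_p\|\le1$, so $\liminf\sigma_r(p)\ge e^{-\Lambda-3\alpha}$. Since $\h_{b/r}\subseteq H^2(\omega_r)$ contractively,
\[
\int|\sigma_rh|^2d\omega_r\le\int|\varphi h|^2d\omega_r,\qquad h\in\mathcal O(\overline\Om_r).
\]

Every nonnegative continuous function on $\partial\Om_r$ is a uniform limit of moduli of such $h$. (Approximate it by a meromorphic function whose only pole in $\overline\Om_r$ is $p$, and multiply by a power of an Ahlfors function vanishing at $p$.) So $|\sigma_r|\le|\varphi|$ almost everywhere on $\partial\Om_r$. The same holds in $\Om_r$, because $\sigma_r\in H^2(\omega_r)$ and $\log|\varphi|$ is harmonic. A subsequential limit of $\sigma_r/\varphi$ is the required $s$.

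A quotient of bounded functions has bounded characteristic. Conversely, let $f$ have bounded characteristic. Then $\log^+|f|$ is majorized by the Green potential of the poles of $f$ plus a nonnegative harmonic function. This majorant is $-\log|g|$ for a multivalued $g$, and $|g|\le1$, $|gf|\le1$. Choose $s\neq0$ bounded, with character inverse to that of $g$. Then $f=(\psi sgf)/(\psi sg)$ is a quotient of multipliers, by Theorem~\ref{thm:main}.
\end{proof}

The isomorphism problem \cite{DRS,KMS} asks how far the complex structure of a variety determines its multiplier algebra. Conformally equivalent curves of finite area can have non-isomorphic algebras \cite{DHS}. Once denominators are allowed, the answer is the same as for algebraic curves. The use of roots and poles in the proof follows the ideas of Iss'sa \cite{Iss} and Royden \cite{Roy}.

\begin{theorem}\label{thm:bir}
For $j=1,2$, let $\h_j$ be a complete Pick space of finite area on $X_j$ that has a simple point. The following are equivalent.
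\begin{enumerate}
\item[(i)] $X_1$ and $X_2$ are conformally equivalent.
\item[(ii)] Some nonzero ideal of $\mlt(\h_1)$ is isomorphic, as a complex algebra, to an ideal of $\mlt(\h_2)$.
\item[(iii)] The fields of fractions of $\mlt(\h_1)$ and $\mlt(\h_2)$ are isomorphic over $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X_1=X_2$, then $\psi_1\psi_2H^\infty(X_1)$ is an ideal in both algebras, so (i) implies (ii). A nonzero ideal has the same fractions as the whole algebra, so (ii) implies (iii).

Assume (iii), and let $\Theta$ be an isomorphism from the second field onto the first. By Theorem~\ref{thm:main}, the fields contain $H^\infty(X_2)$ and $H^\infty(X_1)$. A nonconstant element $f$ of either field is holomorphic and bounded by $M$ if and only if, whenever $|\lambda|>M$, the element $\lambda-f$ has roots of all orders in the field. Indeed, one direction is the binomial series, and for the other, an element with roots of all orders has no zeros or poles. So $\Theta$ maps $H^\infty(X_2)$ isometrically onto $H^\infty(X_1)$.

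Fix $x\in X_1$, and normalize $\h_1$ at a simple point $p$. Let $\beta$ be the multivalued function for which $-\log|\beta|$ is the Green function with pole $x$. By Lindel\"of's principle, a function bounded by $1$ that vanishes to order $n$ at $x$ is bounded by $|\beta|^n$. Choose $n$ with $|\beta(p)|^n<e^{-\Lambda-3\alpha}$, and take $s$ from Theorem~\ref{thm:widom} with the character of $\beta^n$. Then $s$ cannot vanish to order $n$ at $x$. So $u=s/\beta^n$ is single-valued, has a pole at $x$, is bounded away from $x$, and satisfies
\begin{equation}\label{eq:u}
|uf^n|\le1\quad\text{whenever }f\in H^\infty(X_1),\ |f|\le1,\ f(x)=0 .
\end{equation}
In particular $u$ lies in the field of fractions.

It also follows that $H^\infty(X_1)$ separates points. Indeed, take a bounded $f\ne0$ with $f(x)=0$. If $f$ vanishes at another point $x'$ as well, then a suitable product $u^jf^l$ with $j,l\geq1$ is bounded, vanishes at $x'$, and does not vanish at $x$. The same holds for $X_2$.

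Consider the character $\chi(f)=(\Theta f)(x)$ of $H^\infty(X_2)$, and put
\[
\rho(y)=\sup\{|f(y)|:f\in\ker\chi,\ |f|\le1\},\qquad y\in X_2 .
\]
By \eqref{eq:u}, $|\Theta^{-1}u|\,\rho^n\le1$ off the poles of $\Theta^{-1}u$. We claim that $\rho$ is bounded below off a compact set. Let $b$ be the map belonging to $\h_2$. There is a vector $w$ with $|w|\le1$ such that $\chi(\la b,v\ra)=\la w,v\ra$ for all $v$. If $|w|<1$, the claim follows from $\rho\ge|b-w|/2$ and the properness of $b$. If $|w|=1$, the functions $((1-\la b,w\ra)/2)^{1/j}$ lie in $\ker\chi$ and tend to $1$, so $\rho=1$.

Thus $\Theta^{-1}u$ is bounded off a compact set. It is not in $H^\infty(X_2)$, so it has a pole at some point $\tau(x)$. Every $f\in\ker\chi$ must vanish there, so $\chi$ is evaluation at $\tau(x)$. We have obtained a map $\tau:X_1\to X_2$ with $\Theta f=f\circ\tau$. By symmetry and separation of points, it is a bijection.

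The map $b\circ\tau$ is bounded and weakly holomorphic, hence continuous, with values in the open ball. So $\tau$ carries compact sets into compact sets. As the functions $f\circ\tau$ are continuous and $H^\infty(X_2)$ separates points, $\tau$ is continuous. Since $f\circ\tau$ is holomorphic for a nonconstant $f$, the map $\tau$ is holomorphic off a discrete set, and therefore everywhere.
\end{proof}

\section{How much area does a universal space need?}\label{sec:sharp}

When the McCarthy--Shalit space built on two primes is transferred to the disk, the integral in \eqref{eq:growth} is of order $\sqrt{1-r}$. We now show that their phenomenon occurs arbitrarily close to the threshold of Corollary~\ref{cor:disk}. As in \cite{MS}, the curve will accumulate on a set of uniqueness for the ball. Sparse Blaschke products take the place of Kronecker's theorem.

\begin{theorem}\label{thm:sharp}
Let $\eta:[0,1)\to[1,\infty)$ tend to infinity as $r\to1$. There is a normalized complete Pick space $\h$ of holomorphic functions on $\D$ that separates points, satisfies
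\[
\int_0^{2\pi}\frac{1}{k(re^{i\theta},re^{i\theta})}\,\frac{d\theta}{2\pi}\le2(1-r^2)\,\eta(r),
\]
and is weakly isomorphic to $H^2_\infty$. The function $\sqrt{1-z}$ is not a quotient of its multipliers, so $\mlt(\h)$ contains no nonzero ideal of $H^\infty$.
\end{theorem}

\begin{proof}
Choose a sequence $(\zeta_n,w_n)$ in $\mathbb T\times\D^{\mathbb N}$, with each $w_n=(w_{n,i})_{i\geq1}$ finitely supported, such that every tail of the sequence is dense in the product topology. We shall choose radii $0=r_0<r_1<\cdots$ tending to $1$, and disk automorphisms $\phi_{n,i}$. Write $x_n=r_n\zeta_n$ and $B_{n,i}(z)=z\prod_{j\le n}\phi_{j,i}(z)$, with $B_{0,i}(z)=z$.

Given the earlier choices and $r_n$, define $\phi_{n,i}$ by
\[
\phi_{n,i}(x_n)=w_{n,i}\,\overline{B_{n-1,i}(\zeta_n)},\qquad\phi_{n,i}(-\zeta_n)=1 .
\]
For each $n$, only finitely many distinct functions occur as $i$ varies. They tend to $1$ locally uniformly as $r_n\to1$. So we can take $r_n>1-1/n$ so large that, for all $i$:
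\begin{enumerate}
\item[(a)] $|\phi_{n,i}(z)-1|\le2^{-n}$ for $|z|\le r_{n-1}$;
\item[(b)] $|B_{n-1,i}(x_n)-B_{n-1,i}(\zeta_n)|\le2^{-n}$;
\item[(c)] for all $r<1$,
\[
\int_0^{2\pi}\frac{1-|\phi_{n,i}(re^{i\theta})|^2}{1-r^2}\,\frac{d\theta}{2\pi}=\frac{1-|\phi_{n,i}(0)|^2}{1-r^2|\phi_{n,i}(0)|^2}\le2^{-n}\eta(r).
\]
\end{enumerate}
Condition (c) can be met because the middle expression is at most $1$, and tends to $0$ locally uniformly in $r$ as $r_n\to1$.

By (a), the limits $B_i=\lim_nB_{n,i}$ exist. By (a) and (b), $|B_i(x_n)-w_{n,i}|\le2^{1-n}$. Take $c_i>0$ with $\sum_{i\ge0}c_i^2=1$, and let $\h$ be the space given by the injective map
\[
b(z)=(c_0z,\ c_1B_1(z),\ c_2B_2(z),\ \dots).
\]
Since $1-|B_i|^2\le(1-|z|^2)+\sum_n(1-|\phi_{n,i}|^2)$, the growth estimate follows from (c).

The norm closure of $b(\D)$ contains $c_0\mathbb T\times c_1\D\times c_2\D\times\cdots$, which lies in the open ball. A holomorphic function on $\B_\infty$ that vanishes on $b(\D)$ therefore vanishes on this set. By the maximum principle and the identity theorem, it vanishes on every finite-dimensional coordinate slice, and hence identically. So $F\mapsto F\circ b$ is a unitary from $H^2_\infty$ onto $\h$. Applying the same observation to $F_1F_2-F_3$ shows that its inverse also preserves products.

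Finally, suppose that $\sqrt{1-z}=(F_1\circ b)/(F_2\circ b)$ with $F_1,F_2\in\M_\infty$ and $F_2\neq0$. Then $F_1^2=(1-z_0/c_0)F_2^2$ on $\B_\infty$. This is impossible, because along the hyperplane $z_0=c_0$ the left side vanishes to even order and the right side to odd order.
\end{proof}

So \eqref{eq:growth} cannot be replaced by any weaker rate. It is not, however, a necessary condition for the conclusion of Corollary~\ref{cor:disk}. The local Dirichlet space $\C+(1-z)H^2$ is a complete Pick space \cite{Shi}, and its kernel is bounded on a radius. We also have no analogue of the area for varieties of higher dimension.

\begin{question}
Let $\h$ be a complete Pick space of holomorphic functions on $\B_n$, $n\ge2$, that separates points. Is there a condition on $k(z,z)$, weaker than smoothness of $1/k$ up to the boundary, which forces $\psi H^2_n\subseteq\h$ for some $\psi\ne0$?
\end{question}

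\end{document}
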